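\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\FF}{\mathbb A}
\newcommand{\Bl}{B^{\mathrm{loop}}}
\newcommand{\bp}{\mathbf p}

\title{Tropical Mirror Symmetry for Arbitrary Trivalent Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend tropical mirror symmetry from the circle to every trivalent graph, with arbitrary framings on its edges. The generating series is the partition function of the topological vertex. The mirror is a maximally degenerating curve with an $\mathrm{SL}_2$-local system, and the free energy of genus $g\ge2$ is a sum of Feynman integrals on this curve, one for each trivalent graph of genus $g$. Hurwitz numbers of the elliptic curve and Gromov--Witten invariants of toric Calabi--Yau threefolds are special cases, with unipotent and trivial monodromy respectively. We impose no condition on the monodromy. It follows that the free energies converge on a common polydisc and are quasimodular, graph by graph. The proof compares Feynman integrals with matrix elements on a Fock space by means of the cut-and-join equation.
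\end{abstract}

\section{Introduction}

\subsection{Context: Mirror symmetry with a curve as mirror}

Mirror symmetry predicts that generating series of curve counts are integrals on a mirror space. Two basic instances in which the mirror is a curve are known in all genera.

The first concerns the elliptic curve. Its Hurwitz numbers are given by Feynman integrals over trivalent graphs and are quasimodular \cite{Dij,KZ}. B\"ohm, Bringmann, Buchholz and Markwig \cite{BBBM} explained the Feynman integrals through tropical covers of a circle. B\"ohm, Goldner and Markwig \cite{BGM} extended this to descendants, and their paper is our starting point. Quasimodularity holds for each graph separately \cite{GM,LZ}.

The second concerns toric Calabi--Yau threefolds. Their Gromov--Witten invariants are glued from copies of the topological vertex along a planar trivalent graph \cite{AKMV,LLLZ,MOOP}. The remodeling conjecture \cite{BKMP}, proved by Eynard--Orantin \cite{EO} and Fang--Liu--Zong \cite{FLZ}, computes them by topological recursion on the mirror curve. See \cite{ABK,HAE} for the resulting modularity, and \cite{HIV} for mirror curves of periodic graphs.

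In both cases the series is a sum over partitions on the edges of a graph, and hence a count of tropical covers of that graph. Such a sum makes sense for any trivalent graph and any framings. The framings define an $\mathrm{SL}_2$-local system on the graph, like the one a tropical curve inherits from an ambient affine surface. In the two cases above its monodromy fixes a coordinate $x$, and both theorems rely on this. In the first, $x$ is the variable of integration. In the second, it provides the torus action and the branch points of the recursion. In general there is no invariant coordinate, so neither theorem can even be stated.

\subsection{Part I: Generating series of covers of a trivalent curve}

Our main result removes this restriction (Theorems \ref{thm-mirror} and \ref{thm-mod}).

\begin{Theorem}
Let $\Gamma$ be any finite connected graph with vertices of valence two or three and with arbitrary framings. For $g\ge2$, its genus $g$ free energy equals, up to a constant, the sum of the Feynman integrals of all trivalent graphs of genus $g$ on the mirror curve of $\Gamma$. These integrals are holomorphic on a polydisc independent of $g$, and each of them is quasimodular.
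\end{Theorem}

That the topological vertex should be a chiral boson with cubic interaction was proposed in \cite{ADKMV}, see also \cite{DV}. To turn this into a definition we face two difficulties:
\begin{enumerate}
\item[(a)] the interaction depends on a direction transverse to the curve, and in general there is no global holomorphic choice;
\item[(b)] the propagator has double poles on the diagonal.
\end{enumerate}
For (a), we let the direction vary and integrate a holomorphic form on the space of all directions. For (b), we require nearby points to have parallel directions. The integrand then vanishes near the diagonals. A different treatment of (b) is given in \cite{LZ}. The dependence of topological recursion on the transverse direction is studied in \cite{KS,ABDKS}.

For general framings we take the gluing rule of the topological vertex as the definition of the invariants. We prove no new correspondence theorem with stable maps. The known ones apply to the elliptic curve and to toric threefolds.

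\subsection{Part II: The Fock space and the change of framing}

A change of framing acts on the Fock space by the cut-and-join operator, a fact that underlies \cite{LLZ,LLLZ}. We insert bosonic fields into the partition function and give each of them its own framing. The cut-and-join equation then determines every correlator from simpler ones, up to a differential without poles, and this differential is fixed by its periods. The Feynman integrals obey the same equation, so the two sides agree (Theorem \ref{thm-fock}). The only enumerative input is the three-leg Mari\~no--Vafa formula. The remodeling theorem is not used.

Section \ref{sec-mirror} constructs both sides, states the mirror theorem and discusses quasimodularity. Section \ref{sec-fock} contains the comparison.

\section{Tropical mirror symmetry for trivalent curves}\label{sec-mirror}

\subsection{The topological vertex and tropical covers}

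For a partition $\lambda$, let $\lambda^t$ be its transpose and $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. Put $q=e^\hbar$ and $q^{\lambda+\rho}=(q^{\lambda_i-i+1/2})_{i\ge1}$. The topological vertex \cite{AKMV} is the cyclically symmetric expression
\[
C_{\lambda\mu\nu}=q^{c(\nu)}s_\mu(q^\rho)\sum_\eta s_{\lambda/\eta}(q^{\mu^t+\rho})\,s_{\nu^t/\eta}(q^{\mu+\rho}).
\]
It is rational in $q^{1/2}$, and we expand it at $\hbar=0$. For a bivalent vertex we use $C_{\lambda\mu}=(-1)^{|\lambda|}\delta_{\mu,\lambda^t}$.

\begin{Definition}[framed tropical curves]
A \emph{framed tropical curve} $\Gamma$ is a finite connected graph with vertices of valence two or three. Loops and legs are allowed. Each trivalent vertex has a cyclic order. Each edge $e=(h,h')$ is an ordered pair of half-edges and has a \emph{framing} $a_e\in\CC$ and a variable $Q_e$. We put $a_h=a_e$ and $a_{h'}=0$, and $a_h=0$ if $h$ is a leg.
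\end{Definition}

\begin{Definition}[free energies]
Assign a partition $\lambda_e$ to each edge $e=(h,h')$. Place $\lambda_e$ on $h$, its transpose on $h'$, and $\varnothing$ on each leg. Let $C_v$ be the resulting weight of the vertex $v$. The \emph{free energies} $F_g\in\CC[[Q]]$ are defined by
\[
Z=\sum_{(\lambda_e)}\prod_e(-Q_e)^{|\lambda_e|}q^{a_ec(\lambda_e)}\prod_vC_v=\exp\Big(\sum_{g\ge0}\hbar^{2g-2}F_g\Big).
\]
\end{Definition}

We recall in Section \ref{sec-matrix} why $\log Z$ has this form, and why $F_g$ is a weighted count of tropical covers of $\Gamma$ of genus $g$.

\begin{Example}\label{ex-basic}
For a circle with one bivalent vertex, $Z=\sum_\lambda Q^{|\lambda|}q^{ac(\lambda)}$ is the series of Hurwitz numbers of the elliptic curve \cite{Dij}. For the graph of one-dimensional orbits of a smooth toric Calabi--Yau threefold, framed by the normal bundles, $Z$ is the Gromov--Witten partition function, up to signs of the $Q_e$ and with string coupling $-i\hbar$ \cite{LLLZ,MOOP}.
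\end{Example}

\subsection{Feynman integrals}

\begin{Definition}[flat spectral curves and frames]
A \emph{flat spectral curve} consists of a compact Riemann surface $\Sigma$, a finite set $D\subset\Sigma$, a complex local system $\VV$ of rank two with a symplectic form $\langle\,,\rangle$, and a linear map of sheaves $\VV\to\Omega^1_\Sigma(D)$, written $x\mapsto dx$, whose image generates $\Omega^1_\Sigma(D)$.

A \emph{frame} at $p\in\Sigma$ is a line $f=\CC x\subset\VV_p$ such that $dx$ generates $\Omega^1_\Sigma(D)$ at $p$. Exactly one line is excluded, so the frames form a bundle $\FF\to\Sigma$ of affine lines. Frames at nearby points are \emph{parallel} if they correspond under parallel transport in $\VV$.
\end{Definition}

Thus $\Sigma\setminus D$ is locally immersed in a symplectic plane, and a frame is a family of parallel lines transverse to it. Choose a local basis $x_0,y$ of $\VV$ with $\langle x_0,y\rangle=1$, and write frames as $x=x_0-\tau y$. Then
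\[
\frac{d\tau}{dx^2}=\frac{\langle\delta x,x\rangle}{dx^2},\qquad dx^2=(dx_0-\tau\,dy)^2,
\]
where $\delta x$ is the variation of the vector $x\in\VV$. The right side is invariant under rescaling $x$. It is therefore a global holomorphic $1$-form on $\FF$ with values in $T_\Sigma^{\otimes2}$.

\begin{Definition}[propagators]
A \emph{propagator} is a symmetric bidifferential $B$ on $\Sigma^2$ whose only singularity is $dz\,dz'/(z-z')^2$ on the diagonal. Its value on a loop at the framed point $(p,\CC x)$ is
\[
\Bl=\lim_{r\to p}\Big(B(p,r)-\frac{dx(p)\,dx(r)}{(x(p)-x(r))^2}\Big).
\]
This quadratic differential has at most double poles on $D$, so $\Bl/dx^2$ is regular.
\end{Definition}

A \emph{Feynman graph} of type $(g,n)$ is a connected graph $G$ with first Betti number $g$, with $n$ labeled ends, and with $m=2g-2+n\ge1$ vertices, all trivalent. We place the ends at framed points $\bp_j=(p_j,f_j)$. Points may coincide, provided that their frames do.

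\begin{Definition}[Feynman integrals]
A \emph{gauge} is a smooth section $\phi=(\phi_1,\dots,\phi_m)$ of $\FF^m\to\Sigma^m$ such that, near each locus $r_i=r_k$ or $r_i=p_j$, the two corresponding frames are parallel. We set
\[
I_G=\int_{\Sigma^m}\phi^*\Big(\prod_{\text{edges}}B\ \prod_{i=1}^m\frac{d\tau_i}{2\pi i\,dx_i^2}\Big).
\]
Each edge, including each end, contributes $B$ at its two endpoints, and each loop contributes $\Bl$. At the $i$th vertex, the three half-edges and $dx_i^{-2}$ give a $1$-form $\alpha_i$ on $\Sigma$, and we use the $2$-form $\alpha_i\wedge d\tau_i$. We put
\[
\omega_{g,n}=\sum_{G\text{ of type }(g,n)}\frac{I_G}{|\Aut G|},\qquad \omega_{0,2}=B,\qquad\omega_{0,1}=0 .
\]
\end{Definition}

Near a pole of the integrand, either $d\tau_i=d\tau_k$ or $d\tau_i=0$. Its pullback by $\phi$ vanishes there, so the integral converges.

\begin{Lemma}\label{lem-feyn}
\begin{enumerate}
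\item[(i)] Gauges exist, and $I_G$ does not depend on the gauge. It is holomorphic when the $p_j$ move with parallel frames, also where they collide.
\item[(ii)] Replace one vertex of $G$ by three ends at a variable framed point $(r,\CC x)$. Let $\alpha\,dx^2$ be the product of the integrals of the resulting components, where a single edge counts as $B$, or as $\Bl$ if both its ends are at $r$. Then
\[
I_G=\frac1{2\pi i}\int_\Sigma\sigma^*(\alpha\wedge d\tau)
\]
for every smooth section $\sigma$ of $\FF$ that is parallel to $f_j$ near each $p_j$.
\item[(iii)] Let $s$ be a rational section of $\FF$. Then
\begin{equation}\label{eq-res}
I_G=\sum_b\Res_{r=b}\int_{s(r)}^{f_b}\alpha\,d\tau .
\end{equation}
Here $b$ runs over the $p_j$ and the poles of $s$. The frame $f_b$ is $f_j$ at $p_j$ and arbitrary otherwise, and is extended by parallel transport. For every grouping of the ends into coinciding framed points, $I_G$ is algebraic and regular in these framed points as long as their base points are distinct.
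\end{enumerate}
\end{Lemma}

\begin{proof}
We first construct a smooth map $\kappa\colon\Sigma^m\to\Sigma^m$, as close to the identity as we wish, such that $\kappa_1=r_1$, and $\kappa_i=\kappa_k$ near $r_i=r_k$. Take a small neighborhood of a point $r^0$ whose closure meets only the diagonals through $r^0$. On it, replace $r_i$ by $r_k$, where $k$ is the least index with $r^0_k=r^0_i$. Average these maps with a finite partition of unity, using an embedding of $\Sigma$ in Euclidean space and a tubular retraction.

For $\sigma$ as in (ii), let $\phi_i$ be the transport of $\sigma(\kappa_i)$ to $r_i$. This is a gauge if $\kappa$ is close enough to the identity. Given two gauges, transport their $i$th frames to $\kappa_i$, join them by a segment in the affine line $\FF_{\kappa_i}$, and transport back. For $\kappa$ close to the identity this is a homotopy of gauges. The integrand is a holomorphic form of top degree, hence closed, and Stokes' theorem gives independence of the gauge. One gauge serves for all nearby positions of the $p_j$ with parallel frames. This proves (i).

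The gauge just constructed has $\phi_1=\sigma(r_1)$. For fixed $r_1$, its other entries give gauges for the components in (ii). So (ii) is Fubini's theorem.

For (iii) we use induction on $m$. By induction, $\alpha\,d\tau$ is algebraic and regular away from the fibers over the $p_j$. It is thus polynomial on each fiber of $\FF$, and $\beta=\int_{s(r)}^f\alpha\,d\tau$ is a rational $1$-form on $\FF$ with $d\beta=-\alpha\wedge d\tau$. Choose $\sigma$ parallel to $f_b$ near each $b$. Stokes' theorem turns (ii) into \eqref{eq-res}. Each residue involves only finitely many derivatives, so $I_G$ is algebraic, and it is regular where the $p_j$ avoid the poles of $s$. Finally, $s$ can be chosen regular on any given finite set.
\end{proof}

For a framed point $\mathbf r$, define the quadratic differential
\[
R_{g,n}(\mathbf r)=\omega_{g-1,n+2}(\mathbf r,\mathbf r,\bp_1,\dots,\bp_n)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n\}}}\omega_{g_1,|I|+1}(\mathbf r,\bp_I)\,\omega_{g_2,|J|+1}(\mathbf r,\bp_J),
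\]
where $\omega_{0,2}(\mathbf r,\mathbf r)$ means $\Bl$.

\begin{Corollary}[the framing equation]
Let $2g-1+n>0$, and let $p_0$ differ from $p_1,\dots,p_n$. Then
\begin{equation}\label{eq-rec}
\omega_{g,n+1}(\bp_0,\dots,\bp_n)=\frac1{2\pi i}\int_\Sigma\sigma^*\Big(B(p_0,r)\frac{R_{g,n}(\mathbf r)}{2\,dx^2}\wedge d\tau\Big).
\end{equation}
If the frame of $\bp_0$ is $x=x_0-\tau y$, then
\begin{equation}\label{eq-frame}
\partial_\tau\,\omega_{g,n+1}=d\Big(\frac{R_{g,n}(\bp_0)}{2\,dx^2}\Big),
\end{equation}
where $d$ acts on $p_0$ with $\tau$ fixed.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem-feyn}(ii) to the vertex adjacent to the end $0$ and sum over graphs. This gives \eqref{eq-rec}. In the residue form \eqref{eq-res}, only the term $b=p_0$ depends on $\tau$. Since $\Res_{r=p_0}B(p_0,r)\varphi(r)=d\varphi(p_0)$, we obtain \eqref{eq-frame}.
\end{proof}

\subsection{The mirror curve}

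To each vertex $v$ we attach a surface $T_v$ and a curve $L_v\subset T_v$. If $v$ has half-edges $h=1,2,3$ in cyclic order, then $T_v$ is the open torus of $\PP^2$, and
\[
L_v=\{u_1+u_2+u_3=0\},\qquad z_h=-u_h/u_{h+2},\qquad e^{-y_h}=-u_{h+1}/u_{h+2}.
\]
On $L_v$ we have $y_h=-\log(1-z_h)$, and we use the branch vanishing at $z_h=0$. If $v$ is bivalent, then $T_v=\CC^*\times\CC$ has coordinates $(z_1,y_1)=(1/z_2,-y_2)$, and $L_v=\{y_1=0\}$.

In both cases $L_v$ is a sphere with one puncture for each half-edge, and $\zeta_h=z_h|_{L_v}$ is a coordinate at that puncture. The functions $\log z_h$ and $y_h$, modulo constants, span a plane $V_v$. Neither this plane nor the symplectic form given by $\langle\log z_h,y_h\rangle=1$ depends on $h$. We put $X_h=z_he^{-a_hy_h}$ and glue along $e=(h,h')$ by
\begin{equation}\label{eq-glue}
X_hX_{h'}=Q_e,\qquad y_h+y_{h'}=0 .
\end{equation}
The linear parts of these equations glue the $V_v$ to a symplectic local system $\VV$ on $\Gamma$.

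\begin{Example}
Take one trivalent vertex and join its half-edges $1$ and $2$ with framing $a$. In $V_v$ we have $y_2=\log z_1$ and $\log z_2=-\log z_1-y_1$. The monodromy has trace $1-a$. It fixes no nonzero vector unless $a=-1$.
\end{Example}

Let $\Sigma_t$ be the compact curve obtained by plumbing the spheres along $\zeta_h\zeta_{h'}=t_e$, and let $D$ be the set of punctures belonging to legs. We pull $\VV$ back to $\Sigma_t$. Fix $\varepsilon>0$ so small that the discs $|\zeta_h|\le2\varepsilon$ are disjoint, and that on each of them $X_h|_{L_v}$ is a coordinate with $|d\log X_h/d\log\zeta_h-1|<1/2$. The \emph{necks} are the parts of $\Sigma_t$ that come from these discs. Let $\gamma_h$ be the circle $|\zeta_h|=\varepsilon$, and let $U_v\subset L_v$ be the set where all $|\zeta_h|>\varepsilon/2$. From now on, $B$ is the propagator with zero periods on the $\gamma_h$.

\begin{Proposition}[mirror curve and mirror map]\label{prop-curve}
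For small $t$ there are holomorphic maps from the pieces of $\Sigma_t\setminus D$ to the $T_v$ with the following properties.
\begin{enumerate}
\item[(i)] On the $U_v$, these maps and $B$ are holomorphic in $t$, and at $t=0$ the maps are the inclusions.
\item[(ii)] The functions $y_h$ and $\log(X_h/\zeta_h)$ are holomorphic on the neck of $h$, and $\oint_{\gamma_h}y_h\,d\log X_h=0$.
\item[(iii)] Equations \eqref{eq-glue} hold on the necks, with holomorphic functions $Q_e=t_e(1+O(t))$.
\end{enumerate}
They make $\Sigma_t$ a flat spectral curve, and $\log X_h$ is a frame on the whole neck of $h$.
\end{Proposition}

\begin{proof}
We use the standard iteration for plumbed surfaces \cite{Yam}. For $x\in V_v$, we look for a differential $dx|_{L_v}+\sum_h\varphi_h(x)$, where $\varphi_h(x)$ is holomorphic on the sphere outside a disc of radius $O(t_e)$ about $\zeta_h=0$, and is zero for legs. Near $\zeta_{h'}=0$, take the regular part of the unperturbed differential and add the $\varphi_k$ of the other half-edges $k$ at that vertex. The differentials glue if $\varphi_h$ is the pullback of this sum under $\zeta_{h'}=t_e/\zeta_h$. On the complement of a fixed disc, this pullback has norm $O(t_e)$. So the linear system for the $\varphi_h$ is solved by a convergent iteration, holomorphically in $t$. The same iteration constructs $B$.

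Each $\varphi_h$ is exact. Integrating from a base point in $U_v$ gives the maps to $T_v$. Put $\mu_h=\frac1{2\pi i}\oint_{\gamma_h}y_h\,d\log X_h$. A derivative of $2\pi i\mu_h$ in $t$ is the period of $\dot y_h\,d\log X_h-(\dot X_h/X_h)\,dy_h$. This form is the contraction of the symplectic form with the velocity, so it is holomorphic on $U_v$ and independent of $h$. Hence $\sum_h\mu_h$ is constant at each vertex, and it is zero at $t=0$. The only linear relation among the $y_h$ in $V_v$ is $\sum_hy_h=0$. A translation in $T_v$ therefore makes all $\mu_h$ zero.

On the neck of $e$, the functions $y_h+y_{h'}$ and $\log(X_h/\zeta_h)+\log(X_{h'}/\zeta_{h'})$ are constant. The first constant is $\mu_h+\mu_{h'}=0$. The second is the sum of the means of its two terms over $\gamma_h$ and $\gamma_{h'}$, so it is holomorphic in $t$ and vanishes at $t=0$. This proves (iii). The last assertion follows from the maximum principle for $d\log X_h/d\log\zeta_h-1$ on the necks, and from continuity on the $U_v$.
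\end{proof}

We invert the mirror map $t\mapsto Q$ and write $I_G(Q)$ for the Feynman integrals of this curve.

\subsection{The mirror symmetry theorem}

\begin{Theorem}[tropical mirror symmetry]\label{thm-mirror}
Let $\Gamma$ be a framed tropical curve. There is a polydisc about $Q=0$ on which $I_G(Q)$ is holomorphic for every Feynman graph $G$ without ends. For $g\ge2$,
\[
F_g=\sum_{G\text{ of type }(g,0)}\frac{I_G(Q)-I_G(0)}{|\Aut G|}.
\]
For an edge $e=(h,h')$ and the frame $x=\log X_h$, we also have
\[
Q_e\frac{\partial F_0}{\partial Q_e}=\frac1{2\pi i}\oint_{\gamma_h}\frac{y_h^2}2\,dx,\qquad
Q_e\frac{\partial F_1}{\partial Q_e}=\frac1{24}+\frac1{2\pi i}\oint_{\gamma_h}\Big(y_h\,\omega_{1,1}+\frac{\Bl}{2\,dx}\Big).
\]
\end{Theorem}

\begin{proof}[Proof of the first assertion]
Choose a smooth section $\sigma$ of $\FF$ that equals the frame $\log X_h$ on each neck and is independent of $t$ on the $U_v$. One choice works on a whole polydisc. For the gauge built from $\sigma$ in Lemma \ref{lem-feyn}, the integrand vanishes unless every $r_i$ lies in a fixed compact subset of $\bigsqcup U_v$. There the gauge can be taken independent of $t$, and the integrand is holomorphic in $t$.
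\end{proof}

The same argument shows that $\omega_{g,n}$ is holomorphic near $Q=0$ when its points lie in the $U_v$ and carry frames of the $L_v$. We prove the formulas in Section \ref{sec-compare}.

\begin{Example}[the elliptic curve]
For the circle, $\Sigma=\CC^*/Q^{\mathbb Z}$ and $y=0$, and $\tau$ jumps by $a$ around the circle. Choose a gauge that depends only on the radii of the points and gives equal frames to nearly equal radii. Integration over the angles then takes a constant term, which depends only on the order of the radii. Each order has $\tau$-volume $a^m/m!$. Hence $I_G$ is $a^m/m!$ times the Feynman integral of \cite{BBBM,BGM}, summed over all orders. (For a graph with a loop, both are zero.) Theorem \ref{thm-mirror} becomes Dijkgraaf's formula.
\end{Example}

\begin{Example}[one vertex]
On $L_v$ take $x=\log z+\tau\log(1-z)$. Then $\Bl/dx^2=\{z,x\}/6$, a Schwarzian derivative. The section $\tau=0$ is a frame except at $z=1$, where
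\[
\int_0^1\frac{\{z,x\}}{12}\,d\tau=\frac1{24(1-z)}+O(1).
\]
By \eqref{eq-res}, $\omega_{1,1}=-dz/(24(1-z)^2)$ in the frame $\tau=0$. This is the coefficient of $\hbar$ in the one-leg amplitude $\sum_{k\ge1}z^{k-1}dz/(q^{k/2}-q^{-k/2})$, in agreement with Theorem \ref{thm-fock} below.
\end{Example}

\subsection{Quasimodularity}

On an elliptic curve, the Eisenstein series $E_2$ records the normalization of the propagator. In higher genus, quasimodularity accordingly means algebraic dependence on the geometric data and polynomial dependence on this normalization \cite{ABK}.

Fix a symplectic basis of $H_1(\Sigma,\mathbb Z)$ whose $A$-cycles normalize $B$. Let $\nu_i$ be the normalized holomorphic differentials and $\Pi$ the period matrix. For a symmetric matrix $S$, let $I_G[S]$ be the integral with propagator $B+\sum S_{ij}\nu_i\otimes\nu_j$.

\begin{Theorem}\label{thm-mod}
Let $G$ have type $(g,0)$. On every flat spectral curve the following hold.
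\begin{enumerate}
\item[(i)] If $\Sigma$, $D$, the symplectic bundle with connection $\VV\otimes\mathcal O$, the map $x\mapsto dx$ and $B$ are defined over a field $k\subset\CC$, then $I_G\in k$.
\item[(ii)] $I_G[S]$ is a polynomial in $S$ of degree at most $3g-3$. It satisfies a holomorphic anomaly equation: its derivative in the direction $\dot S$ is the sum, over the edges of $G$, of the integrals in which that edge carries $\sum\dot S_{ij}\nu_i\otimes\nu_j$.
\item[(iii)] A change of symplectic basis by $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)$ replaces $I_G$ by $I_G[-2\pi i(\mathsf c\Pi+\mathsf d)^{-1}\mathsf c]$. The completion $I_G[-\pi(\operatorname{Im}\Pi)^{-1}]$ does not depend on the basis.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (i), iterate \eqref{eq-res}, choosing $s$ over $k$ and the frames at its poles over their residue fields. Each step takes a primitive of a polynomial, a finite jet of a parallel section and a residue. All of these are defined over $k$. Part (ii) holds because the integrand is linear in each of its $3g-3$ propagators. Part (iii) follows from the transformation law of the normalized propagator and the invariance of the Schiffer kernel \cite{Fay}.
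\end{proof}

By Theorem \ref{thm-mirror}, these properties pass to $F_g$ once a constant is added. For the circle with rational framing, (i) applies with $k=\mathbb Q(E_2,E_4,E_6)$.

\section{Tropical mirror symmetry and the Fock space}\label{sec-fock}

\subsection{Tropical counts as matrix elements}\label{sec-matrix}

To each half-edge $h$ we attach a copy of the ring of symmetric functions. For $k>0$, let $\alpha^h_{-k}$ be multiplication by the $k$th power sum and $\alpha^h_k$ its adjoint, so that $[\alpha^h_k,\alpha^h_{-k}]=k$. The cut-and-join operator
\[
K=\frac12\sum_{k,l>0}(\alpha_{-k}\alpha_{-l}\alpha_{k+l}+\alpha_{-k-l}\alpha_k\alpha_l)
\]
satisfies $Ks_\lambda=c(\lambda)s_\lambda$. Put $\mathcal C_v=\sum C_{\lambda\mu\nu}\,s_\lambda\otimes s_\mu\otimes s_\nu$, and similarly for bivalent $v$. Let $\langle0|$ take the constant term. By the dual Cauchy identity, $Z=\mathcal E\mathcal C$, where
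\[
\mathcal C=\bigotimes_v\mathcal C_v,\qquad
\mathcal E=\langle0|\prod_{e=(h,h')}\exp\Big(-\sum_{k>0}\frac{Q_e^k}k\,\alpha^h_k\alpha^{h'}_k\Big)\prod_hq^{a_hK^h}.
\]
We write $\langle O\rangle=\mathcal EO\mathcal C/Z$. The cumulants $\langle O_1,\dots,O_n\rangle^c$ are defined by expanding $\langle O_1\cdots O_n\rangle$ over set partitions, keeping the order within each block. We use the fields
\[
J^h(X)=\sum_{k\ne0}\alpha_k^hX^k,\qquad J^h_\tau(X)=q^{-\tau K^h}J^h(X)\,q^{\tau K^h}.
\]

We need one known result, the three-leg Mari\~no--Vafa formula of \cite{DF,LLLZ,MOOP}, in the form used in \cite{Zhou,EO}.

\begin{Proposition}[a single vertex]\label{prop-vertex}
Suppose that $x\in V_v$ has nonzero residue $w_h$ at each puncture of $L_v$, and write $x=w_h(\log z_h-\tau_hy_h)$. Put $\mathcal C^x_v=\prod_hq^{\tau_hK^h}\mathcal C_v$. Take the cumulant of $\langle0|J^{h_1}(X_1)\cdots J^{h_n}(X_n)\mathcal C_v^x$, multiply by $\prod d\log X_j$, and read $X_j$ as the coordinate $z_{h_j}e^{-\tau_{h_j}y_{h_j}}$ on $L_v$. The result is the expansion of $\sum_g\hbar^{2g-2+n}\omega^v_{g,n}$, where
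\[
\omega^v_{0,1}=y_h\,d\log X,\qquad \omega^v_{0,2}=\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}.
\]
Every other $\omega^v_{g,n}$ is independent of the $h_j$, and is a finite sum of products of rational $1$-forms with poles only at the zeros of $dx$.
\end{Proposition}

For trivalent $v$, the cited formula says that the coefficient of $\hbar^{2g-2+n}$ in $\langle0|\alpha^{h_1}_{k_1}\cdots\alpha^{h_n}_{k_n}\log\mathcal C^x_v$ is, up to a sign depending only on $g$ and $n$, the Hodge integral
\[
(w_1w_2w_3)^{n-1}\int_{\overline{\mathcal M}_{g,n}}\prod_{h=1}^3\Lambda_g^\vee(w_h)\prod_{j=1}^n\frac{k_j}{w_{h_j}(w_{h_j}-k_j\psi_j)}\binom{k_j\tau_{h_j}+k_j-1}{k_j-1},
\]
where $\Lambda_g^\vee(w)=\sum_i(-1)^i\lambda_iw^{g-i}$. By Lagrange inversion, the coefficient of $\psi_j^l$ sums to $d\big((d/dx)^{l+1}y_h/w_h\big)$. This form is independent of $h$, because the $y_h/w_h$ differ by multiples of $x$. For bivalent $v$ the proposition is immediate from $\mathcal C^x_v=\exp(-\sum_k\alpha^1_{-k}\alpha^2_{-k}/k)\cdot1$.

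Consequently $\mathcal E$ and $\mathcal C$ are products of exponentials in which a term with $n$ operators $\alpha$ carries a power $\hbar^{2g-2+n}$, $g\ge0$. Wick's theorem expands $\log Z$ over connected graphs. These are tropical covers of $\Gamma$: a contraction of $\alpha_k$ with $\alpha_{-k}$ is an edge of weight $k$, the operator $K$ gives simple branch points, and Hodge integrals give the multiplicities over the vertices. In the same way
\[
\langle J^{h_1}_{\tau_1}(X_1),\dots,J^{h_n}_{\tau_n}(X_n)\rangle^c=\sum_{g\ge0}\hbar^{2g-2+n}W_{g,n}.
\]
The coefficients of $W_{g,n}$ in $Q$ are iterated Laurent series for $|X_1|\ll\dots\ll|X_n|$, whose coefficients are polynomials in the $\tau_j$.

\subsection{Matrix elements as differentials}

The commutator $[\alpha_k,K]=\frac k2\sum_{i+j=k}{:}\alpha_i\alpha_j{:}$ gives
\begin{equation}\label{eq-flow}
\partial_\tau J_\tau=\frac\hbar2\,X\partial_X\,{:}J_\tau^2{:},\qquad
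{:}J_\tau^2{:}=\Big(J_\tau(X)J_\tau(X')-\frac{XX'}{(X-X')^2}\Big)\Big|_{X'=X}.
\end{equation}
For $W_{0,1}$ this is the Hopf equation $\partial_\tau W_{0,1}=W_{0,1}X\partial_XW_{0,1}$. Let $Y_h(z)$ be its value at $\tau=0$. Then $W_{0,1}(ze^{-\tau Y_h(z)};\tau)=Y_h(z)$. In other words, the curve $y_h=W_{0,1}$ does not depend on $\tau$. For $(g,n)\ne(0,1)$ we define forms on this curve by
\[
\tilde\omega_{g,n}=W_{g,n}\prod_jd\log X_j,\qquad X_j=z_je^{-\tau_jY_{h_j}(z_j)}.
\]
They satisfy the framing equation \eqref{eq-frame} in each variable. Indeed, a cumulant with one entry ${:}J^2{:}$ is the cumulant with two entries $J$, plus the sum of the products over all splittings of the other entries. The terms containing $W_{0,1}$ contribute $X\partial_X(W_{0,1}W_{g,n})$ to \eqref{eq-flow}, and this is canceled when we hold $z$ fixed instead of $X$. The subtraction in \eqref{eq-flow} differs from that in $\Bl/dx^2$ by the constant $1/12$, which $d$ removes. In particular $\tilde\omega_{0,2}$ is independent of the frames.

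\begin{Proposition}\label{prop-rational}
\begin{enumerate}
\item[(i)] The curves $y_h=Y_h(z_h)$, for $h$ at $v$, are the expansions at the punctures of a single formal deformation $\tilde L_v$ of $L_v$ in $T_v$. Its coefficients in $Q$ are regular on $L_v$.
\item[(ii)] Fix vertices $v_1,\dots,v_n$. For all half-edges $h_j$ at $v_j$ and all orders of the fields, the $\tilde\omega_{g,n}$ are the expansions of a single form on $\prod\tilde L_{v_j}$. Its coefficients in $Q$ are rational in the points and frames, and regular for distinct points of the $L_{v_j}$ with arbitrary frames.
\item[(iii)] The form $\tilde\omega_{0,2}$ has the singularity of a propagator. If $2g-2+n>0$, the restriction of $\tilde\omega_{g,n}$ to $f_i=f_j$ has no pole along $p_i=p_j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Equal frames.} Suppose first that all fields at each vertex $v$ have one frame $x$, as in Proposition \ref{prop-vertex}. Up to any fixed order in $Q$, the matrix element of the fields is a finite linear combination of products over $v$ of terms
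\[
\langle0|\alpha_{k_1}\cdots\alpha_{k_r}\,J(X_1)\cdots J(X_l)\,\mathcal C^x_v,\qquad k_i>0,
\]
with coefficients that do not depend on the fields. Each $\alpha_k$ is the residue of $X^{-k}J(X)\,d\log X$ at a puncture. Expand each term over set partitions by Proposition \ref{prop-vertex}.

The blocks without an $\alpha_k$ form a common factor in the generating function of all matrix elements. They contribute exactly $\omega^v_{g,n}$ to a cumulant of fields at the single vertex $v$, and nothing to the other cumulants. Every block that contains an $\alpha_k$ is a finite sum of products of rational $1$-forms. These have poles only at punctures and zeros of $dx$, and do not depend on the half-edges carrying the fields. The rest of each cumulant therefore has the same shape.

For $(g,n)=(0,1)$ we get $W_{0,1}\,d\log X=\omega^v_{0,1}+\varrho$, with $\varrho=O(Q)$ independent of $h$. Move each point of $L_v$ for time $\varrho/dx$ along the constant vector field that acts on $V_v$ by $\langle x,\cdot\rangle$. This fixes $x$ and adds $w_h\varrho/dx$ to $y_h$. We obtain a deformation of $L_v$ with expansions $y_h=W_{0,1}$, regular away from the zero of $dx$. Parametrize it by one of the $z_h$. By the Hopf equation, it is then independent of $x$. Since the zero of $dx$ moves with $x$, it is regular on all of $L_v$. This proves (i). Transferring the other cumulants from $L_v$ to $\tilde L_v$ by this motion proves (ii) and (iii) for equal frames.

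\emph{Arbitrary frames.} We use induction on $2g-2+n$. The case $(0,2)$ is done. Start from equal frames $f^0$ and change them one at a time. By the framing equation, changing the $k$th frame adds
\[
d\int_{f^0}^{f_k}\frac{\tilde R}{2\,dx^2}\,d\tau ,
\]
where $\tilde R$ is built from forms covered by the induction hypothesis. By (iii) it is defined on the diagonal. Each coefficient of the integrand is regular on the affine line of frames, so it has a polynomial primitive. The expression does not refer to a half-edge or to an order of the fields. Choosing $f^0$ to be a frame at all the given points, we obtain (ii).

It suffices to check (iii) for a general common frame $f_i=f_j$, at a general point of $p_i=p_j$. Take $f^0=f_i$ at that vertex and change only the other frames. A factor of $\tilde R$ that contains both $p_i$ and $p_j$ also contains $p_k$, so it is not $\tilde\omega_{0,2}$. By induction it has no pole along $p_i=p_j$.
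\end{proof}

\subsection{From matrix elements to Feynman integrals}\label{sec-compare}

\begin{Theorem}\label{thm-fock}
The curves $\tilde L_v$ are the Taylor expansions in $Q$ of the pieces of the mirror curve. For $n\ge1$ and $(g,n)\ne(0,1)$, the form $\tilde\omega_{g,n}$ is the Taylor expansion of $\omega_{g,n}$.
\end{Theorem}

\begin{proof}
We first show that both sides satisfy the \emph{matching conditions}
\begin{equation}\label{eq-match}
\oint_{\gamma_h}\omega=0,\qquad \oint_{\gamma_h}X_h^k\,\omega=-Q_e^k\oint_{\gamma_{h'}}X_{h'}^{-k}\,\omega\quad(k>0).
\end{equation}
Here $h,h'$ are the halves of $e$ in either order, and the right side is zero if $h$ is a leg. The form $\omega$ is either $y_h\,d\log X_h$, or a correlator regarded as a form in its first variable, with frame $\log X_h$. The remaining points lie outside the necks.

On the Fock space, \eqref{eq-match} follows from the absence of $\alpha_0$ and from the fact that $\langle0|\exp(-\sum Q_e^k\alpha^h_k\alpha^{h'}_k/k)$ annihilates $\alpha^h_{-k}+Q_e^k\alpha^{h'}_k$ from the left. This gives the conditions for the expansions in the remaining points, and hence for the rational functions themselves. On the mirror curve, the second condition is Cauchy's theorem on the neck. The first is Proposition \ref{prop-curve}(ii), or the normalization of $B$, or \eqref{eq-rec} with $\sigma$ equal to $\log X_h$ on the neck.

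We use the following observation. Let $\varphi$ be a holomorphic $1$-form on $U_v$ with $\oint_{\gamma_h}X_h^k\varphi=0$ for all $h$ at $v$ and all $k\ge0$, where $X_h$ is taken at $Q=0$. Since $X_h$ is a coordinate on the disc, $\varphi$ extends over every disc. So it is a holomorphic form on a sphere, and $\varphi=0$.

Parametrize $\tilde L_v$ by $U_v$ so that one function $z_h$ agrees with that of the mirror curve. Suppose that the two curves agree below order $N$ in $Q$. At order $N$, their difference defines the holomorphic form
\[
\varphi=\delta y_h\,d\log X_h-\delta\log X_h\,dy_h
\]
on $U_v$, which is independent of $h$. Integration by parts shows that the periods of $X_h^ky_h\,d\log X_h$ differ by those of $X_h^k\varphi$. The right sides of \eqref{eq-match} agree through order $N$, because of the factor $Q_e^k$. So $\varphi=0$, and the curves agree at order $N$.

For the forms we use induction on $2g-2+n$. Fix general framed points $\bp_2,\dots,\bp_n$ outside the necks, and let $\Delta$ be $\tilde\omega_{g,n}$ minus the Taylor expansion of $\omega_{g,n}$. Both satisfy \eqref{eq-frame} with the same right side, so $\Delta$ does not depend on the first frame. At each point of $U_v$ we may therefore use any frame, and at $p_j$ we use $f_j$. By Lemma \ref{lem-feyn}(i) and Proposition \ref{prop-rational}, the coefficients of $\Delta$ are holomorphic on $U_v$. For $(g,n)=(0,2)$ the double poles cancel. By \eqref{eq-match}, the observation applies to the coefficients of lowest order in $Q$. Hence $\Delta=0$, and analytic continuation removes the restriction on the $\bp_j$.
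\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mirror}]
Fix $e=(h,h')$, and write $\partial=Q_e\,\partial/\partial Q_e$ and $x_h=\log X_h$. Applying $\partial$ to $\mathcal E$ inserts the degree operator $\sum_{k>0}\alpha^h_{-k}\alpha^h_k$. This operator commutes with $K$, so it is the constant term of $\frac12{:}(J^h_{a_h})^2{:}$. Expanding its cumulants as above and using Theorem \ref{thm-fock}, we obtain the stated formulas for $F_0$ and $F_1$. The term $1/24$ comes from the constant $1/12$ in the normal ordering. For $g\ge2$ we obtain $\partial F_g=M_{g,0}$, where
\[
M_{g,n}=\frac1{2\pi i}\oint_{\gamma_h}\Big(y_h\,\omega_{g,n+1}+\frac{R_{g,n}}{2\,dx_h}\Big).
\]
In the same way, for $n\ge1$ and $(g,n)\ne(0,1)$,
\begin{equation}\label{eq-var}
\nabla\omega_{g,n}=M_{g,n},
\end{equation}
where $\nabla$ is $\partial$ taken with the frames $\CC x_j$ and the values $x_j(p_j)$ held fixed. Note that $M_{g,n}$ is the sum, with automorphism factors, over connected graphs with one \emph{special} vertex on $\gamma_h$. This vertex is either univalent with weight $y_h$, or bivalent with weight $1/dx_h$.

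It remains to show that $\partial\omega_{g,0}=M_{g,0}$. A graph of type $(g,0)$ has $2g-2$ vertices. Marking one of them and applying Lemma \ref{lem-feyn}(ii), we get
\[
(2g-2)\,\omega_{g,0}=\frac1{2\pi i}\int_\Sigma\sigma^*(\alpha\wedge d\tau).
\]
Here $6\,\alpha\,dx^2$ is the sum of the products of forms $\omega_{g',n'}$ with three ends in total, all at the same framed point, that close up to genus $g$. We take $\sigma$ as in the proof of the first assertion.

The derivatives $\nabla$ and $\partial$ differ by the Lie derivative along the vector field $\xi=-(\partial x)/dx$, which preserves $\tau$. So $\nabla\alpha\wedge d\tau$ and $\partial\alpha\wedge d\tau$ differ by $d(\iota_\xi\alpha\,d\tau)$. The form $\sigma^*(\iota_\xi\alpha\,d\tau)$ has compact support in $\bigsqcup U_v$, and we may therefore differentiate under the integral with $\nabla$. Both $dx$ and the subtraction term in $\Bl$ are constant for $\nabla$.

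Now apply \eqref{eq-var} and the Leibniz rule. Since $\sigma$ is the frame $x_h$ on the whole neck, we can exchange $\oint_{\gamma_h}$ with $\int_\Sigma$ and use Lemma \ref{lem-feyn}(ii) backwards. We find that $(2g-2)\,\partial\omega_{g,0}$ is the sum over the graphs of $M_{g,0}$ with one marked trivalent vertex, with a single exception. The marked vertex cannot be adjacent to a univalent special vertex, since $\alpha$ has no factor of type $(0,1)$.

A graph with a bivalent special vertex has $2g-2$ trivalent vertices. A graph with a univalent special vertex has $2g-1$, and one of them is excluded. Each graph is thus counted $2g-2$ times, and $\partial\omega_{g,0}=M_{g,0}=\partial F_g$. This holds for every edge, and $F_g$ vanishes at $Q=0$. The theorem follows.
\end{proof}

\begin{Remark}[open invariants and descendants]
With the fields on legs, Theorem \ref{thm-fock} computes the open amplitudes of $\Gamma$ in all framings. It also computes stationary descendants. With $\mathcal S(u)=\sinh(u/2)/(u/2)$, the series $\sum_ie^{u(\lambda_i-i+1/2)}$ is the eigenvalue on $s_\lambda$ of the constant term in $X$ of
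\[
\frac1{u\,\mathcal S(u)}\,{:}\exp\Big(u\sum_{k\ne0}\mathcal S(ku)\,\alpha_kX^k\Big){:}\,,
\]
see \cite{OP}. Inserting such series on the edges of $\Gamma$ therefore gives iterated integrals, over circles in the necks, of polynomials in $y_h$, the $\omega_{g,n}$ and their derivatives. For the circle with framing zero there is a global parallel frame, so only $B$ survives. We then recover Feynman integrals with vertex contributions as in \cite{BGM}.
\end{Remark}

\begin{thebibliography}{99}\small
\bibitem{ABK} Aganagic M., Bouchard V., Klemm A., Topological strings and (almost) modular forms, \emph{Comm. Math. Phys.} \textbf{277} (2008).
\bibitem{ADKMV} Aganagic M., Dijkgraaf R., Klemm A., Mari\~no M., Vafa C., Topological strings and integrable hierarchies, \emph{Comm. Math. Phys.} \textbf{261} (2006).
\bibitem{AKMV} Aganagic M., Klemm A., Mari\~no M., Vafa C., The topological vertex, \emph{Comm. Math. Phys.} \textbf{254} (2005).
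\bibitem{ABDKS} Alexandrov A., Bychkov B., Dunin-Barkowski P., Kazarian M., Shadrin S., A universal formula for the $x-y$ swap in topological recursion, arXiv:2212.00320.
\bibitem{BBBM} B\"ohm J., Bringmann K., Buchholz A., Markwig H., Tropical mirror symmetry for elliptic curves, \emph{J. Reine Angew. Math.} \textbf{732} (2017).
\bibitem{BGM} B\"ohm J., Goldner C., Markwig H., Tropical mirror symmetry in dimension one, \emph{SIGMA} \textbf{18} (2022), 046, arXiv:1809.10659.
\bibitem{BKMP} Bouchard V., Klemm A., Mari\~no M., Pasquetti S., Remodeling the B-model, \emph{Comm. Math. Phys.} \textbf{287} (2009).
\bibitem{DF} Diaconescu D.-E., Florea B., Localization and gluing of topological amplitudes, \emph{Comm. Math. Phys.} \textbf{257} (2005).
\bibitem{Dij} Dijkgraaf R., Mirror symmetry and elliptic curves, in The Moduli Space of Curves, \emph{Progr. Math.} \textbf{129}, Birkh\"auser, 1995.
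\bibitem{DV} Dijkgraaf R., Vafa C., Two dimensional Kodaira--Spencer theory and three dimensional Chern--Simons gravity, arXiv:0711.1932.
\bibitem{EO} Eynard B., Orantin N., Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture, \emph{Comm. Math. Phys.} \textbf{337} (2015).
\bibitem{FLZ} Fang B., Liu C.-C.M., Zong Z., On the remodeling conjecture for toric Calabi--Yau 3-orbifolds, \emph{J. Amer. Math. Soc.} \textbf{33} (2020).
\bibitem{Fay} Fay J., Theta functions on Riemann surfaces, \emph{Lecture Notes in Math.} \textbf{352}, Springer, 1973.
\bibitem{GM} Goujard E., M\"oller M., Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight, \emph{J. Eur. Math. Soc.} \textbf{22} (2020).
\bibitem{HIV} Hollowood T., Iqbal A., Vafa C., Matrix models, geometric engineering and elliptic genera, \emph{J. High Energy Phys.} (2008), no.~3, 069.
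\bibitem{KZ} Kaneko M., Zagier D., A generalized Jacobi theta function and quasimodular forms, in The Moduli Space of Curves, \emph{Progr. Math.} \textbf{129}, Birkh\"auser, 1995.
\bibitem{KS} Kontsevich M., Soibelman Y., Airy structures and symplectic geometry of topological recursion, arXiv:1701.09137.
\bibitem{LLLZ} Li J., Liu C.-C.M., Liu K., Zhou J., A mathematical theory of the topological vertex, \emph{Geom. Topol.} \textbf{13} (2009).
\bibitem{LZ} Li S., Zhou J., Regularized integrals on Riemann surfaces and modular forms, \emph{Comm. Math. Phys.} \textbf{388} (2021).
\bibitem{LLZ} Liu C.-C.M., Liu K., Zhou J., A proof of a conjecture of Mari\~no--Vafa on Hodge integrals, \emph{J. Differential Geom.} \textbf{65} (2003).
\bibitem{MOOP} Maulik D., Oblomkov A., Okounkov A., Pandharipande R., Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds, \emph{Invent. Math.} \textbf{186} (2011).
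\bibitem{OP} Okounkov A., Pandharipande R., Gromov--Witten theory, Hurwitz theory, and completed cycles, \emph{Ann. of Math.} \textbf{163} (2006).
\bibitem{HAE} Topological recursion, crepant transformation conjecture, and holomorphic anomaly equations, preprint, arXiv:2612.45979.
\bibitem{Yam} Yamada A., Precise variational formulas for abelian differentials, \emph{Kodai Math. J.} \textbf{3} (1980).
\bibitem{Zhou} Zhou J., Local mirror symmetry for the topological vertex, arXiv:0911.2343.
\end{thebibliography}

\end{document}
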